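# A short proof of Marchese's Khinchin theorem for translation surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marchese proved a Khinchin dichotomy for the saddle connections that join two prescribed angular sectors of a generic translation surface. We give a short proof. The divergence half comes from the fact that the gaps of a subset of $[0,1]$ have total length at most one. The prescribed sectors are handled by inserting a single cylinder. No interval exchanges, distortion estimates, mixing or independence estimates are used. The monotonicity hypothesis is also weakened.

## 1. Introduction

### The theorem

Let $\mathcal H=\mathcal H(k_1,\dots,k_r)$ be the stratum of translation surfaces with labelled singular points $\Sigma=\{p_1,\dots,p_r\}$ of angles $2\pi k_i$. Marked points ($k_i=1$) are allowed. Let $\mathcal H_1$ be the locus of area one. Write $\mathrm{Hol}(X)\subset\mathbb C=\mathbb R^2$ for the set of holonomy vectors of oriented saddle connections of $X$. Only finitely many of them lie in any bounded set.

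The $k_i$ rightward horizontal separatrices at $p_i$ divide a small neighbourhood of $p_i$ into $k_i$ half-open *sectors* of angle $2\pi$. A *frame* is a choice of one such separatrix at each $p_i$, and it numbers the sectors. For a framed surface $\widehat X$ and two sector labels $a,b$, possibly equal, let $\mathrm{Hol}^{ab}(\widehat X)$ be the set of holonomies of saddle connections that start in sector $a$ and end in sector $b$. These are the *bundles* $\mathrm{Hol}^{(p_j,p_i,m,l)}(\widehat X)$ of [M1], with $a=(p_j,m)$ and $b=(p_i,l)$.

**Theorem 1.** *Let $\varphi:[0,\infty)\to(0,\infty)$ be non-increasing, and consider the inequality*
$$|\operatorname{Re}v|<\varphi(|v|).\tag{1}$$

*(i) If $\int^\infty\varphi<\infty$, then for almost every $X$ the set $\mathrm{Hol}(X)$ contains only finitely many solutions of (1).*

*(ii) If $\int^\infty\varphi=\infty$, then for almost every framed surface $\widehat X$, every bundle $\mathrm{Hol}^{ab}(\widehat X)$ contains infinitely many solutions of (1).*

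*Both statements hold over $\mathcal H$ and over $\mathcal H_1$.*

This is the main theorem of Marchese [M1, Theorem 1.1], where it is proved under the stronger assumption that $t\varphi(t)$ is decreasing. Only the values of $\varphi$ at large $t$ matter.

### Previous proofs

Part (i) is a short Borel–Cantelli argument, which we take from [M1]. The difficulty is in (ii).

Marchese deduces (ii), through zippered rectangles, from his Khinchin theorem for interval exchanges [M2]. That theorem uses Rauzy–Veech induction, the distortion estimates of Avila–Gouëzel–Yoccoz [AGY], a combinatorial theorem on Rauzy classes and a shrinking-target argument. To my knowledge this is the only previous proof of (ii).

Chaika [C] and Marchese–Treviño–Weil [MTW, Theorem 6.1] later found a shorter route to the statement without bundles. Their result holds on every surface in almost every direction. They use Vorobets' theorem on cylinders of definite area to prove a ubiquity estimate in every interval of directions, and then apply an abstract Khinchin theorem. This method does not prescribe the endpoints of the saddle connections, so it does not give (ii).

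### What is new

We prove (ii) in three short steps.

1. An elementary inequality for the gaps of a subset of $[0,1]$ (Lemma 2).
2. Its consequence: the divergence half of Khinchin's theorem holds for every nonempty random subset of the upper half-plane that is invariant under shears and the diagonal flow (Proposition 3). No ergodicity or counting hypothesis is needed.
3. A direct geometric proof that almost surely no bundle is empty (Lemma 4).

The first two steps replace the distortion and shrinking-target arguments, or the ubiquity theory. The third replaces the combinatorics of Rauzy classes.

The idea is as follows. Under horizontal shearing, a saddle connection of height $y$ becomes vertical at one parameter. Around that parameter, the set of bad parameters has a hole of radius $\varphi(y)/y$. The usual approach estimates how these holes overlap. We count the gaps of the bad set instead, and gaps are disjoint by definition.

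The proof of Theorem 1 occupies §§2–5. In §6 we deduce Marchese's asymptotic law. We also show that, under his monotonicity hypothesis, Lemma 2 replaces ubiquity in the every-surface result.

### Standard facts used

Put
$$g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad D=g_{\log 2},$$
and let $P$ be the group $\{g_th_s:t,s\in\mathbb R\}$. Besides period coordinates, we use three classical results.

* **(A)** (Masur [Ma1], Veech [V].) $\mathcal H_1$ carries an $\mathrm{SL}_2(\mathbb R)$-invariant probability measure $\mu$ in the Lebesgue class, and $g_t$ is ergodic on each connected component.
* **(B)** (Minimality; see [MT].) On a surface with no vertical saddle connection, every vertical separatrix is dense.
* **(C)** (Masur [Ma2].) For every $X$, the number of $v\in\mathrm{Hol}(X)$ with $|v|\le L$ is $O(L^2)$.

Facts (A) and (C) are also background in [M1]. We use (C) for (i) but not for (ii).

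We write $|E|$ for the Lebesgue measure of $E\subset\mathbb R$. By Cauchy condensation, for non-increasing $\varphi$ and any $C>0$, the series $\sum 2^n\varphi(C2^n)$ converges if and only if $\int^\infty\varphi$ does.

## 2. The gap inequality

**Lemma 2.** *Let $E\subset[0,1]$ be measurable. For $n\ge m$ let $r_n,\delta_n>0$, with $\delta_{n+1}\le\delta_n/2$. Put*
$$E_n=\{s\in E:\ \text{some } z\in\mathbb R \text{ has } |z-s|\le r_n \text{ and } \operatorname{dist}(z,E)\ge\delta_n\}.$$
*Then*
$$\sum_{n\ge m}\frac{\delta_n}{r_n}\,|E_n|\le 2+4\delta_m .$$

*Proof.* We may assume $E\neq\emptyset$. Each $E_n$ is the intersection of $E$ with a closed set, so it is measurable. Call the components of $\mathbb R\setminus\overline E$ *gaps*. Two gaps are unbounded, and the bounded ones have total length at most $1$. Let $N_n$ be the number of bounded gaps of length at least $2\delta_n$.

A point $z$ with $\operatorname{dist}(z,E)\ge\delta_n$ lies in one of these $N_n$ gaps or in an unbounded gap. So every point of $E_n$ lies outside such a gap and within $r_n$ of it. Hence
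$$|E_n|\le 2r_n(N_n+1).$$
Summing a geometric series for each bounded gap $J$ gives
$$\sum_{n\ge m}2\delta_nN_n=\sum_J\ \sum_{n:\ 2\delta_n\le|J|}2\delta_n\le\sum_J2|J|\le2 .$$
Since also $\sum_{n\ge m}2\delta_n\le4\delta_m$, the lemma follows. ∎

## 3. Khinchin's theorem for invariant random sets

**Proposition 3.** *Let $P$ act measurably on a probability space $(\Omega,\nu)$, preserving $\nu$. Let sets $\Lambda(\omega)\subset\mathbb R\times(0,\infty)$ be given, such that:*

* *$\Lambda(p\omega)=p\Lambda(\omega)$ for all $p\in P$ and $\omega\in\Omega$;*
* *$\{\omega:\Lambda(\omega)\cap A\ne\emptyset\}$ is measurable for every Borel set $A$;*
* *$\Lambda(\omega)\neq\emptyset$ for almost every $\omega$.*

*Let $\varphi>0$ be non-increasing with $\int^\infty\varphi=\infty$. Then for almost every $\omega$, the set $\Lambda(\omega)$ contains points $(x,y)$ with $|x|<\varphi(y)$ and $y$ arbitrarily large.*

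*Proof.* Suppose not. Then for some integer $Y\ge1$ the set
$$B=\{\omega:\ |x|\ge\varphi(y)\text{ for all }(x,y)\in\Lambda(\omega)\text{ with }y\ge Y\}$$
has positive measure, say $2\varepsilon$.

The trapezoids $R_C=\{1/C\le y\le C,\ |x|\le Cy\}$ exhaust the upper half-plane as $C\to\infty$. Fix $C$ so that $\Lambda(\omega)$ meets $R_C$ with probability at least $1-\varepsilon$. By invariance under $D$, it meets
$$D^{-n}R_C=\{2^n/C\le y\le C2^n,\ \ |x|\le C4^{-n}y\}$$
with the same probability. Therefore
$$B_n=\{\omega\in B:\ \Lambda(\omega)\cap D^{-n}R_C\ne\emptyset\}\quad\text{satisfies}\quad\nu(B_n)\ge\varepsilon .$$
Choose $m$ with $2^m/C\ge Y$, and put
$$r_n=C4^{-n},\qquad \delta_n=\frac{\varphi(C2^n)}{C2^n}.$$
Then $\delta_{n+1}\le\delta_n/2$.

Fix $\omega$, let $E=\{s\in[0,1]:h_s\omega\in B\}$, and define $E_n$ as in Lemma 2. We claim that for $n\ge m$,
$$\{s\in[0,1]:h_s\omega\in B_n\}\subset E_n.\tag{2}$$
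Given such an $s$, pick $(x,y)\in\Lambda(h_s\omega)\cap D^{-n}R_C$ and put $z=s-x/y$. Then $|z-s|\le r_n$. For every $s'\in E$, the set $\Lambda(h_{s'}\omega)$ contains
$$h_{s'-s}(x,y)=\big((s'-z)y,\ y\big).$$
Since $h_{s'}\omega\in B$ and $Y\le y\le C2^n$, we get $|s'-z|\ge\varphi(y)/y\ge\delta_n$. This proves (2).

By (2) and Lemma 2, every $\omega$ satisfies
$$\sum_{n\ge m}\frac{\delta_n}{r_n}\,\big|\{s\in[0,1]:h_s\omega\in B_n\}\big|\le2+4\delta_m .$$
Integrate over $\omega$. By Fubini and the invariance of $\nu$ under $h_s$,
$$\frac{\varepsilon}{C^2}\sum_{n\ge m}2^n\varphi(C2^n)\ \le\ \sum_{n\ge m}\frac{\delta_n}{r_n}\,\nu(B_n)\ \le\ 2+4\delta_m .$$
This contradicts $\int^\infty\varphi=\infty$. ∎

## 4. No bundle is empty

Call a saddle connection *upward* if its holonomy has positive imaginary part. Call a surface *full* if for every ordered pair $(a,b)$ of its sectors there is an upward saddle connection from $a$ to $b$. This property does not depend on a frame.

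**Lemma 4.** *Almost every $X\in\mathcal H_1$ is full.*

*Proof.* Fullness is invariant under $g_t$ and under scaling. It is also an open condition: an upward saddle connection persists under small deformations and stays upward, so its ends stay in the same sectors. By (A), it is therefore enough to find one full surface, of any area, in each connected component of $\mathcal H$.

*A closed transversal.* Choose a surface in the component whose relative periods lie in $\mathbb Q+i\mathbb Q$. It is a finite branched cover of a square torus, with $\Sigma$ lying over one point. So it has a simple closed horizontal geodesic $c$ disjoint from $\Sigma$. Apply a shear $h_s$, avoiding the countably many $s$ that make some saddle connection vertical, and call the result $X$. The curve $c$ is still horizontal. Identify it with $\mathbb R/\ell\mathbb Z$ by the horizontal coordinate.

Each sector contains one upward and one downward vertical separatrix, and by (B) they all meet $c$. Say that the upward separatrix in $a$ first meets $c$ at $x_a$, after length $y_a$. Say that the downward separatrix in $b$ first meets $c$ at $x'_b$, after length $y'_b$. These finitely many compact segments can be tilted slightly without meeting $\Sigma$. Thus there is $\eta>0$ such that for all $a,b$ and all $|u|<\eta$:

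* the ray leaving sector $a$ in direction $(u,1)$ first meets $c$ at $x_a+uy_a$;
* the ray leaving sector $b$ in direction $-(u,1)$ first meets $c$ at $x'_b-uy'_b$;
* neither ray hits $\Sigma$ on the way.

*Inserting a cylinder.* Cut $X$ along $c$ and insert the flat cylinder $(\mathbb R/\ell\mathbb Z)\times[0,H]$. The resulting surfaces $X_H$, $H\ge0$, form a continuous path in $\mathcal H$ with $X_0=X$, so they stay in the same component.

In $X_H$ the first ray crosses the cylinder and reaches its top at $x_a+u(y_a+H)$. It then continues along the reverse of the second ray, provided that
$$u\,(y_a+H+y'_b)\equiv x'_b-x_a\pmod\ell .$$
This congruence has a solution with $0\le u<\ell/H$. Take $H=\ell/\eta$. Then every pair $(a,b)$ is joined by an upward saddle connection, so $X_H$ is full. ∎

## 5. Proof of Theorem 1

It suffices to work over $\mathcal H_1$. Indeed, inequality (1) for the rescaled surface $\lambda X$ is inequality (1) for $X$ with the function $\lambda^{-1}\varphi(\lambda t)$, which satisfies the same hypotheses as $\varphi$. The statement over $\mathcal H\cong(0,\infty)\times\mathcal H_1$ then follows by Fubini.

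**(i)** Fix $X$. For $v\in\mathrm{Hol}(X)$, the set of $\theta\in[0,2\pi)$ with $|\operatorname{Re}(e^{i\theta}v)|<\varphi(|v|)$ has measure at most $2\pi\varphi(|v|)/|v|$. By (C),
$$\sum_{v\in\mathrm{Hol}(X),\ |v|\ge1}\frac{\varphi(|v|)}{|v|}\ \le\ \mathrm{const}\cdot\sum_{n\ge0}4^n\,\frac{\varphi(2^n)}{2^n}<\infty .$$
By Borel–Cantelli, for almost every $\theta$ the rotated surface $e^{i\theta}X$ has finitely many solutions of (1). Since $\mu$ is rotation invariant, Fubini gives (i).

**(ii)** Let $\Omega$ be the space of framed surfaces of area one. Let $\nu$ be the lift of $\mu$, obtained by choosing $X$ according to $\mu$ and then a frame uniformly. Elements of $P$ preserve the orientation and the rightward horizontal direction. They therefore carry frames bijectively to frames and preserve the numbering of sectors. In particular $P$ acts on $\Omega$ preserving $\nu$.

Fix $a,b$ and set
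$$\Lambda(\widehat X)=\mathrm{Hol}^{ab}(\widehat X)\cap\{y>0\}.$$
This assignment is $P$-equivariant. It is measurable, because locally it is given by countably many continuous vector-valued functions defined on open sets. By Lemma 4, $\Lambda(\widehat X)$ is nonempty almost everywhere.

Apply Proposition 3 to the function $t\mapsto\varphi(2t)$. For almost every $\widehat X$ we obtain vectors $v=(x,y)\in\mathrm{Hol}^{ab}(\widehat X)$ with $|x|<\varphi(2y)$ and $y$ arbitrarily large. Once $y\ge\varphi(0)$ we have $|v|\le2y$, and hence $|x|<\varphi(|v|)$. There are finitely many pairs $(a,b)$, so (ii) follows. ∎

## 6. Two complements

Nothing in this section is needed for Theorem 1.

### The asymptotic law

We include Marchese's dynamical consequence [M1, Theorem 1.3], with essentially his deduction. Let $\mathrm{Sys}$ and $\mathrm{Sys}^{ab}$ be the least lengths of vectors in $\mathrm{Hol}$ and $\mathrm{Hol}^{ab}$.

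**Corollary 5.** *Let $\psi:[0,\infty)\to(0,\infty)$ be non-increasing. For almost every framed surface of area one:*

*(a) if $\int^\infty\psi<\infty$, then $\mathrm{Sys}(g_tX)/\sqrt{\psi(t)}\to\infty$ as $t\to\infty$;*

*(b) if $\int^\infty\psi=\infty$, then $\liminf_{t\to\infty}\mathrm{Sys}^{ab}(g_t\widehat X)/\sqrt{\psi(t)}=0$ for all $a,b$.*

*Proof.* We may multiply $\psi$ by any positive rational. So it suffices to prove $\mathrm{Sys}(g_tX)^2\ge\psi(t)$ for all large $t$ in (a), and $\mathrm{Sys}^{ab}(g_t\widehat X)^2\le2\psi(t)$ for arbitrarily large $t$ in (b).

(a) Let $t$ be so large that $\psi(t)\le1$, and suppose $v=(x,y)\in\mathrm{Hol}(X)$ has $|g_tv|^2<\psi(t)$. Then $|x|\le e^{-t}|g_tv|$ and $|v|\le e^t|g_tv|\le e^t$. So either $|v|<1$, or
$$|x|\,|v|<\psi(t)\le\psi(\log|v|).$$
By Theorem 1(i), with $\varphi(L)=\psi(\log L)/L$ for $L\ge1$, the vector $v$ belongs to a finite set independent of $t$. Almost surely no saddle connection is vertical, so $|g_tv|\to\infty$ for each $v$ in that set. Hence no such $v$ exists when $t$ is large.

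(b) Apply Theorem 1(ii) with $\varphi(L)=\psi(2\log L)/L$ for $L\ge1$. It gives $v=(x,y)\in\mathrm{Hol}^{ab}(\widehat X)$, with $L=|v|$ arbitrarily large, such that $|x|<w/L$, where $w=\psi(2\log L)$. Define $t$ by $e^t=L/\sqrt w$. Then $|g_tv|^2\le2w$, and $t\to\infty$ as $L\to\infty$. By Theorem 1(i), $|x|\ge L^{-2}$ for large $L$, so $w>1/L$. Thus $t\le2\log L$ and $w\le\psi(t)$. ∎

### Every surface, without ubiquity

Under Marchese's monotonicity hypothesis, Lemma 2 also gives the every-surface divergence theorem of [C, MTW], with directions parametrised by shears. For the square torus this is the divergence half of Khinchin's original theorem.

**Proposition 6.** *Let $\varphi$ be as in Theorem 1(ii), with $t\varphi(t)$ non-increasing for $t\ge1$. For every $X\in\mathcal H_1$ and almost every $s\in\mathbb R$, infinitely many $(x,y)\in\mathrm{Hol}(h_sX)$ satisfy $|x|<\varphi(|y|)$.*

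*Proof.* It suffices to treat $s\in[0,1]$. Suppose the claim fails. Only countably many $h_sX$ have a vertical saddle connection. So, after dividing $\varphi$ by a large integer, the set
$$E=\{s\in[0,1]:\ |x|\ge\varphi(|y|)\text{ for all }(x,y)\in\mathrm{Hol}(h_sX)\}$$
has positive measure. For $k\ge0$ and $m\ge1$, let $E_{m,k}$ be the set of Lemma 2 with $\delta_m=2^{-m}\varphi(2^m)$ and $r_m=2^{3-k}4^{-m}$. For each $k$, the lemma gives
$$\sum_{m\ge1}2^m\varphi(2^m)\,|E_{m,k}|\le2^{3-k}(2+4\delta_1).$$

Every surface of area one has a saddle connection of length at most $2$. Otherwise the disc of radius $1$ about $p_1$ would be embedded, with area at least $\pi$. Apply this to $D^{n-1}h_sX$. We obtain $(x,y)\in\mathrm{Hol}(h_sX)$ with $|x|\le2^{2-n}$ and $0\le y\le2^n$.

Choose $n_0\ge1$ with $2^{2-n_0}<\varphi(1)$. If $s\in E$ and $n\ge n_0$, then $y>1$, so $2^{m-1}<y\le2^m$ for some $1\le m\le n$. As in the proof of (2), the point $z=s-x/y$ shows that $s\in E_{m,n-m}$. Thus $|E|\le\sum_{m=1}^n|E_{m,n-m}|$. Since $2^n\varphi(2^n)\le2^m\varphi(2^m)$ for $m\le n$,
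$$|E|\sum_{n\ge n_0}2^n\varphi(2^n)\ \le\ \sum_{k\ge0}\sum_{m\ge1}2^m\varphi(2^m)\,|E_{m,k}|<\infty ,$$
a contradiction. ∎

## Credits

Measuring a linear set through its complementary intervals is classical; see Besicovitch–Taylor [BT]. The sets $E_n$ in Lemma 2 express a form of mean porosity, in the spirit of Koskela–Rohde [KR]. The cylinder insertion in Lemma 4 adapts the construction of one-cylinder surfaces from a closed transversal used by Kontsevich–Zorich [KZ]. No result of these three papers is used. I have not seen Proposition 3, or this derivation of Khinchin-type theorems, elsewhere.
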